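\documentclass[12pt,tightenlines,eqsecnum,floats,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Existence and finite-codimension stability of the echoing solution for scalar field collapse in semi-classical loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the spherical collapse of a polymerized scalar field show ``echoes'' like those of general relativity, which suggests that the semi-classical equations have a discretely self-similar solution. We prove that they do, for all sufficiently small values of the polymerization parameter $k$. The solution is analytic at the center and across the past cone of its singularity, so it has no shocks there. Its echoing period is an analytic function of $k^2$, with $\Delta(k)=3.4454524022\ldots+O(k^2)$. It attracts a manifold of analytic initial data of finite codimension, and it does so with exactly the same period when the field has a mass or a self-interaction. We also show that for every $k\neq0$ there are other smooth data, of arbitrarily small mass, whose evolution loses regularity. The existence proof builds on the construction of the classical solution by Reiterer and Trubowitz and requires no further computation.
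\end{abstract}
\maketitle

\section{Introduction}

Choptuik \cite{choptuik} discovered that the boundary between dispersion and black hole formation for a spherical massless scalar field has a simple structure. If a parameter $p$ in the initial data is tuned towards its threshold value $p^*$, the evolution approaches one and the same solution for every family of data examined. That solution repeats itself on ever smaller scales, and the black holes formed near it can be arbitrarily light.

In formulas, the scalar field of the limiting solution obeys $\phi(e^{-\Delta/2}t,e^{-\Delta/2}r)=-\phi(t,r)$ with $\Delta\approx3.44$. Here $r$ is the area radius and $t$ is the central proper time, measured from the point where the echoes accumulate. The black hole mass behaves as
\begin{equation}
\ln m_{\rm BH}\approx\gamma\ln|p-p^*|+\mbox{const}+\Psi(\ln|p-p^*|),\label{scaling}
\end{equation}
where $\gamma\approx0.37$ and the ``wiggle'' $\Psi$ has period $\Delta/(2\gamma)\approx4.6$ \cite{gundlach,hodpiran}.

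Since the curvature grows without bound in this process, it is natural to ask what quantum gravity does to it. Ben\'{\i}tez, Gambini, Lehner, Liebling and Pullin \cite{prl} proposed a model motivated by loop quantum gravity, in which the scalar field in the gauge-fixed Hamiltonian is replaced by $\sin(k\varphi)/k$. They noted that the model is still scale invariant, and they found numerically that it has no mass gap. Ben\'{\i}tez, Gambini, Liebling and Pullin \cite{bglp} then resolved the echoes and the wiggles at $k=1$, and took them as evidence that the model has a self-similar critical solution. Xin and Zhang \cite{xinzhang} have extended the simulations to a massive field and report periods between about $3.2$ and $3.5$. To our knowledge all the evidence for such a solution is of this numerical kind. (A different polymerization \cite{covariant} is a canonical transformation and is locally equivalent to general relativity where $\cos k\varphi\ne0$. We do not consider it here.)

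More is known in the classical theory. Reiterer and Trubowitz \cite{rt} gave a computer-assisted proof that Choptuik's solution exists, but did not study its perturbations. Other analytic work concerns discretely self-similar exterior regions \cite{ck}, the limit of large dimension \cite{eeg}, and the stability of continuously self-similar solutions of limited regularity \cite{zheng}; see \cite{review} for a survey. The theorem of \cite{rt} does not carry over directly to the polymerized equations. In these the speed of the scalar waves depends on the field and on a preferred slicing, so the principal part is changed. For this reason Ref.~\cite{bglp} raised the possibility of shocks near the center in near-critical evolutions.

In this paper we prove that the echoing solution exists for small $k$, has no shocks, and depends analytically on $k^2$ (Theorem~\ref{thm:exist}). We prove that it attracts a set of data of finite codimension, with or without a potential (Theorem~\ref{thm:stable}). As far as we know, this second result is new even for $k=0$. Finally we show that steep data do lose regularity for every $k\ne0$ (Theorem~\ref{thm:shock}).

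The main observation is that the polymerized equations become semilinear in coordinates that follow the scalar waves. On a space of analytic functions they then define a flow with compact linearization, and the echoing solution is a periodic orbit of that flow. This gives a rigorous local form to the renormalization group picture of \cite{kha,gundlach}. The similarity coordinates and the function spaces are adapted from \cite{rt}, and the use of the mass function in null coordinates follows Christodoulou \cite{christodoulou}.

\section{The semi-classical equations as a dynamical system}

\subsection{The polymerized equations}

We start from the equations of Sec.~II of \cite{bglp} for the lapse $N$, the triad $E^\varphi$, the field $\varphi$ and its momentum $P_\varphi$. We use units with $G=1$, in which $k$ is a pure number, and call the radial coordinate $r$. Put
\[
a=\frac{E^\varphi}{r},\quad \alpha=4\pi N,\quad
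\phi=\sqrt{4\pi}\,\frac{\sin k\varphi}{k},\quad \Phi=\phi',\quad
\Pi=\sqrt{4\pi}\,\frac{P_\varphi}{r^2},\quad \epsilon=\frac{k^2}{4\pi}.
\]
The metric is $-\alpha^2dt^2+a^2dr^2+r^2d\Omega^2$. We also write $n=\alpha/a$ and $y=r/a^2=r-2m$, where $m$ is the mass function. In the range $|k\varphi|<\pi/2$ we define
\begin{equation}
c(\phi)=\cos k\varphi=\sqrt{1-\epsilon\phi^2},\qquad
f(\phi)=\frac{d\ln c}{d\phi}=-\frac{\epsilon\phi}{1-\epsilon\phi^2}.
\end{equation}
The equations of \cite{bglp} are then the case $V=0$ of
\begin{align}
y'&=H-ry(\Pi^2+\Phi^2),&H&:=1-r^2V(\phi),\label{p1}\\
n'&=nB,&B&:=\frac Hy-\frac1r,\label{p2}\\
\dot\phi&=cn\Pi,\label{p3}\\
\dot\Pi&=cn\Big(\Phi'+\frac{2\Phi}{r}+B\Phi-\frac{rV_\phi}{2y}\Big).\label{p4}
\end{align}
At $r=0$ we impose $y=0$ and $n=1$, so that $t$ is the central proper time.

We have allowed for a potential $V/8\pi$. We take $V$ to be real, even, and analytic in the disc $\epsilon|\phi|^2<1$. This includes a cosmological constant and the polymerized mass term $V\propto\phi^2$ of \cite{xinzhang}.\footnote{We use Hamilton's equations, in which the potential term of (\ref{p4}) carries a factor $\cos k\varphi$. Equation (9) of \cite{xinzhang} is printed without this factor.} Light travels with coordinate speed $n$. The scalar waves travel with speed $w=cn$, and we call their characteristics sound rays.

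\subsection{Coordinates that follow the sound rays}

For a constant $\mu>0$, consider the vector fields
\begin{equation}
D^\pm=\pm\partial_\tau+\mu(1\pm\xi)\partial_\xi,\qquad \partial_\pm=e^{\mu\tau}D^\pm
\end{equation}
on the $(\tau,\xi)$ plane. The fields $\partial_+$ and $\partial_-$ commute. They will be tangent to the outgoing and ingoing sound rays, and $\xi=0$ will be the center. We write $r_\pm=\partial_\pm r$, and similarly for $\phi$ and $y$. Define
\begin{equation}
\chi_\pm=\frac{\phi_\pm}{r_\pm},\quad \Phi=\frac{\chi_++\chi_-}{2},\quad
\eta_\pm=rr_\pm\chi_\pm^2,\quad E_\pm=y_\pm-Hr_\pm+y\eta_\pm,
\end{equation}
and let $L_\pm=r_\pm^{-1}\partial_\pm$ and $L=(L_++L_-)/2$. We shall solve the system
\begin{align}
r_{+-}&=r_+r_-(B+f\Phi),\label{n1}\\
\phi_{+-}&=r_+r_-\Gamma,\qquad \Gamma:=-\frac{2\Phi}{r}+f\Phi^2+\frac{rV_\phi}{2y},\label{n2}\\
E_++E_-&=0.\label{n3}
\end{align}
The polymerization enters only through $f$, in terms without second derivatives.

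\begin{lemma}\label{lem:polar}
Let $r,\phi,y$ be an analytic solution of (\ref{n1})--(\ref{n3}) for $|\xi|\le\xi_0$ and $\tau$ in an interval. Assume that $r$ and $y$ are odd in $\xi$, that $\phi$ is even, and that $r_\pm>0$, $y/r>0$, $\epsilon\phi^2<1$ and $L\xi>0$. Then $E_\pm=0$. Moreover, on the region swept out by the integral curves of $L$ through the center, there is an analytic function $t$ such that $(t,r)$ are coordinates in which (\ref{p1})--(\ref{p4}) hold.
\end{lemma}

\begin{proof}
Equations (\ref{n1}) and (\ref{n2}) give
\begin{equation}
\partial_\mp\eta_\pm=r_+r_-\big[\chi_\pm^2(1-rB-rf\Phi)+2r\chi_\pm\Gamma\big].\label{deta}
\end{equation}
Since $\chi_+^2-\chi_-^2=2\Phi(\chi_+-\chi_-)$, the terms containing $f$ cancel in the difference, and
\[
y(\partial_-\eta_+-\partial_+\eta_-)=r^2V_\phi\,r_+r_-(\chi_+-\chi_-)-H(r_-\eta_+-r_+\eta_-).
\]
We also have $r_-\partial_+H-r_+\partial_-H=-r^2V_\phi\,r_+r_-(\chi_+-\chi_-)$. Therefore
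\[
\partial_-E_+-\partial_+E_-=\eta_+E_--\eta_-E_+ .
\]
By (\ref{n3}) this reads $2\mu e^{\mu\tau}\partial_\xi E_+=-(\eta_++\eta_-)E_+$. At the center $r$ and $y$ vanish for all $\tau$, so $E_+=E_-$ there, and both are zero. Hence $E_\pm=0$ everywhere.

Equation (\ref{n3}) and parity give $y-r=O(\xi^3)$, so $B$ is regular at the center. Define $w>0$ by $L\ln w=B+f\Phi$, with $w=c(\phi)$ at $\xi=0$. Consider the equations $\partial_\pm t=\pm r_\pm/w$. Their integrability condition is $r_{+-}=r_+r_-L\ln w$, which is (\ref{n1}). So $t$ exists. It is constant on the integral curves of $L$ and strictly increasing along the center. Since $Lr=1$, the pair $(t,r)$ is a coordinate system, and in it
\[
L=\partial_r,\qquad L_\pm=\partial_r\pm w^{-1}\partial_t .
\]

Put $n=w/c$ and $\Pi=\dot\phi/w$, so that $\chi_\pm=\phi'\pm\Pi$. Equations (\ref{p2}) and (\ref{p3}) hold by construction, and (\ref{p1}) is $E_+/r_++E_-/r_-=0$. Finally, $L_\mp\chi_\pm=\Gamma-\chi_\pm(B+f\Phi)$. The mean of these two equations is $\Phi'-\dot\Pi/w=\Gamma-\Phi(B+f\Phi)$, which is (\ref{p4}).
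\end{proof}

We will need the classical case $\epsilon=0$, $V=0$ in geometric form. Consider a spherical metric with area radius $r$ and with $g^{-1}(du,du)=\partial_+u\,\partial_-u/W$ for functions $u(\tau,\xi)$. The equations ${\rm Ric}=2\,d\phi\otimes d\phi$ and $\Box\phi=0$ consist of (\ref{n2}) and
\begin{equation}
\partial_-(rr_+)=W,\qquad
\partial_\pm\Big(\frac{r_\pm}{W}\Big)=-\frac{r\phi_\pm^2}{W},\qquad
\partial_+\partial_-\ln W=-\frac{2r_{+-}}{r}-2\phi_+\phi_- .\label{einstein}
\end{equation}
Where $r_\pm>0$, they are equivalent to our system under the substitution $W=rr_+r_-/y$. Indeed, the first equation is (\ref{n1}). Given (\ref{n1}), one has $\partial_\pm\ln(r_\pm/W)=E_\pm/y-\eta_\pm$, so the second is $E_\pm=0$. These imply $\partial_+\partial_-\ln W=\partial_+(r_-B)+\partial_-\eta_+$. The two terms on the right equal $r_+r_-(r\chi_+^2/y-2B/r)$ and, by (\ref{deta}), $-r_+r_-(r\chi_+^2/y+2\chi_+\chi_-)$. Their sum gives the third equation.

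\subsection{Scale-invariant variables}

We introduce a second constant $\nu>0$ and a length $\ell$, and set
\[
h=\ell^2e^{-2\nu\tau},\quad r=\sqrt h\,R,\quad y=\sqrt h\,Y,\quad
D^\pm r=\sqrt h\,\lambda_\pm,\quad D^\pm\phi=q_\pm .
\]
For functions of $\xi$ define
\[
Pu(\xi)=u(-\xi),\quad Iu=\int_0^\xi u,\quad Ju=\frac{u-u(0)}{\xi},\quad Au=(1+\xi)\partial_\xi u .
\]
Our unknown is $z=(\lambda,q,b)$, where $\lambda=\lambda_-$, $q=q_-$, and $b$ is the central value of $\phi$. All other quantities are \emph{defined} in terms of $z$ and $h$ by
\begin{gather}
\lambda_+=P\lambda,\quad q_+=-Pq,\quad
R=\frac{I(\lambda_++\lambda_-)}{2\mu},\quad \phi=b+\frac{I(q_++q_-)}{2\mu},\nonumber\\
H=1-hR^2V(\phi),\quad
\hat\Phi=\frac12\Big(\frac{q_+}{\lambda_+}+\frac{q_-}{\lambda_-}\Big),\quad
G=\frac{R}{2\mu}\Big(\frac{q_+^2}{\lambda_+}+\frac{q_-^2}{\lambda_-}\Big),\label{defs}\\
Y=e^{-IG}\,I\big(e^{IG}H\partial_\xi R\big).\nonumber
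\end{gather}
The functions $R,Y,G,\hat\Phi$ are odd and $\phi$ is even. The evolution equations are
\begin{equation}
\partial_\tau\lambda+\mu A\lambda=(\nu-\mu)\lambda+F_1,\quad
\partial_\tau q+\mu Aq=-\mu q+F_2,\quad
\partial_\tau b=-q(0),\quad \partial_\tau h=-2\nu h,\label{flow}
\end{equation}
with
\[
F_1=\lambda_+\lambda_-\Big(\frac HY-\frac1R+f\hat\Phi\Big),\qquad
F_2=\lambda_+\lambda_-\Big(-\frac{2\hat\Phi}{R}+f\hat\Phi^2+\frac{hRV_\phi}{2Y}\Big).
\]

No constraints remain, because every solution of (\ref{flow}) solves (\ref{n1})--(\ref{n3}). To see this, note that $F_1$ is odd, $F_2$ is even and $PD^+=-D^-P$. Hence
\[
(D^++\mu-\nu)\lambda_-=F_1=(D^--\mu+\nu)\lambda_+,\qquad
(D^++\mu)q_-=F_2=(D^--\mu)q_+ .
\]
These are the integrability conditions for $D^\pm r=\sqrt h\,\lambda_\pm$ and $D^\pm\phi=q_\pm$. Integrating first along the center and then in $\xi$ gives the functions $r=\sqrt h\,R$ and $\phi$ of (\ref{defs}). The displayed equations are then (\ref{n1}) and (\ref{n2}). Equation (\ref{n3}) is $\partial_\xi Y=H\partial_\xi R-GY$, which holds by the definition of $Y$.

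The system (\ref{flow}) is invariant under $\Sigma(\lambda,q,b)=(\lambda,-q,-b)$. For $V=0$ the variable $h$ decouples, and the system is also invariant under constant rescalings of $\lambda$.

\subsection{The flow on analytic functions}

Write $\xi=\cos\vartheta$ and $u=\sum_{j\in\mathbb Z}u_je^{ij\vartheta}$ with $u_{-j}=u_j$. For $\rho>1$, let $Z_\rho$ be the Banach algebra with norm $\|u\|=\sum\rho^{|j|}|u_j|$. Its elements are analytic in an ellipse around $[-1,1]$. Conversely, a function analytic near $[-1,1]$ belongs to $Z_\rho$ for $\rho$ close to $1$.

For functions $\sum u_{lj}e^{il\tau/2+ij\vartheta}$ of period $4\pi$ in $\tau$, we use the algebra $X_{\sigma,\rho}$ with norm $\sum\sigma^{|l|}\rho^{|j|}|u_{lj}|$, where $\sigma>1$. The spaces $Z_\rho^1$ and $X^1_{\sigma,\rho}$ carry the extra weights $1+|j|$ and $1+|l|+|j|$. They are dense and compactly embedded in $Z_\rho$ and $X_{\sigma,\rho}$.

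The operators $P$, $I$ and $J$ are bounded on $Z_\rho$ and on $X_{\sigma,\rho}$. It suffices to check this on the Chebyshev polynomials $T_j$, which have norm $\rho^j$. For $P$ it is clear, and for $I$ it follows from $2T_j=T_{j+1}'/(j+1)-T_{j-1}'/(j-1)$. For $J$, the recursion $JT_{j+1}=2T_j-JT_{j-1}$ gives $\|JT_j\|\le C\rho^j$.

The next estimate uses the triangular structure of $A$, as in \cite{rt}.

\begin{lemma}\label{lem:res}
For ${\rm Re}\,\beta>0$ the operator $A+\beta:Z^1_\rho\to Z_\rho$ is an isomorphism, and
\[
\sum_j(|\beta|+|j|)\rho^{|j|}|u_j|\le C_\rho\|(A+\beta)u\| .
\]
\end{lemma}

\begin{proof}
For $j\geq1$ we have $AT_j=j(T_j+2T_{j-1}+\dots+2T_1+T_0)$, so $A:Z_\rho^1\to Z_\rho$ is bounded. For a polynomial $u$, the equation $(A+\beta)u=v$ reads
\[
(\beta+j)u_j+2s_j=v_j\quad(j\ge0),\qquad s_j=\sum_{j'>j}j'u_{j'} .
\]
This system is triangular and can be solved for every polynomial $v$. It gives
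\[
s_{j-1}=\frac{\beta-j}{\beta+j}\,s_j+\frac{j}{\beta+j}\,v_j .
\]
Both coefficients have modulus at most one, so $|s_j|\le\sum_{j'>j}|v_{j'}|$. Therefore
\[
\sum_{j\ge0}\rho^j|\beta+j|\,|u_j|\le\Big(1+\frac{2}{\rho-1}\Big)\sum_{j\ge0}\rho^j|v_j| .
\]
Since $|\beta+j|\ge\max(|\beta|,j)$, the lemma follows by density.
\end{proof}

There are two consequences. First, taking $\beta=1+il/2\mu$ in each Fourier mode shows that
\begin{equation}
D^++\mu:X^1_{\sigma,\rho}\to X_{\sigma,\rho}\quad\mbox{is an isomorphism.}\label{iso}
\end{equation}
Second, $A$ is sectorial on $Z_\rho$ and has compact resolvent. Thus $e^{-\tau A}$ is an analytic semigroup, and it is compact for $\tau>0$.

Let $\mathcal Z$ be the space of real elements of $Z_\rho\times Z_\rho\times\mathbb R$. The terms of $F_1$ and $F_2$ that look singular at the center are
\[
\frac HY-\frac1R=J\Big(\frac{H}{JY}-\frac1{JR}\Big),\qquad
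\frac{\hat\Phi}{R}=\frac{J\hat\Phi}{JR},\qquad \frac RY=\frac{JR}{JY},
\]
where we used $H=1$ and $JY=JR$ at $\xi=0$. So the right-hand sides of (\ref{flow}) are analytic functions of $(z,h,\mu,\nu,\epsilon)$, with values in $\mathcal Z\times\mathbb R$. This holds on the open set where $\lambda$, $JR$ and $JY$ are invertible in $Z_\rho$ and $\|\phi\|$ is less than the radii of convergence of $f$ and $V$.

We can now use a standard result on equations $\partial_\tau z+\mu\mathcal Az=\mathcal N(z)$ with $\mathcal A$ sectorial and $\mathcal N$ analytic (\cite{henry}, Secs.~3.3 and 3.4). Solutions exist locally and are unique. The data and parameters for which they exist up to a given time form an open set. For $\tau>0$ they are analytic in $\tau$, in the data, in $\mu$, and in the parameters of $\mathcal N$. We call the solution map $S_\tau$.

The derivative $U(\tau)$ of $S_\tau$ with respect to the data is compact for $\tau>0$. Indeed, with $\mathcal A={\rm diag}(A,A,0,0)$,
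\[
U(\tau)=e^{-\mu\tau\mathcal A}+\int_0^\tau e^{-\mu(\tau-s)\mathcal A}\,D\mathcal N\,U(s)\,ds .
\]
The part of the integral with $s\le\tau-\delta$ has the compact factor $e^{-\mu\delta\mathcal A}$, and the remainder has norm $O(\delta)$.

\section{Discrete self-similarity}

In this section $V=0$ and $\ell=1$.

\begin{theorem}\label{thm:exist}
There is a $k_0>0$ such that, for $|k|<k_0$, Eqs.~(\ref{p1})--(\ref{p4}) have a solution $(\phi_k,a_k,\alpha_k)$ on a region $\{t<0,\ 0\le r\le r_b(t)\}$ with the following properties.
\begin{enumerate}
\item It is real analytic, including at the center, and satisfies $\sup|k\varphi|<\pi/2$ and $\sup 2m/r<1$.
\item For a number $\Delta=\Delta(k)>0$,
\[
(\phi_k,a_k,\alpha_k)(e^{-\Delta/2}t,e^{-\Delta/2}r)=(-\phi_k,a_k,\alpha_k)(t,r).
\]
The curvature is unbounded as $(t,r)\to(0,0)$.
\item The past sound cone of $(0,0)$ lies in the interior of the region. The boundary $r=r_b(t)$ moves inwards faster than light and sound, so no signal enters through it.
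\item The similarity profile $z_k\in\mathcal Z$ and the period $\Delta(k)$ are analytic functions of $k^2$. At $k=0$ the solution is that of \cite{rt}. In particular,
\[
\Delta(k)=3.4454524022\ldots+O(k^2).
\]
\item Up to a change of scale and a translation of $\tau$, it is the only solution of (\ref{flow}) with $z(\tau+2\pi)=\Sigma z(\tau)$ for which $(z(0),\mu,\nu)$ is close to its classical value.
\end{enumerate}
\end{theorem}

We first place the classical solution in our phase space, then show that it is nondegenerate, and finally deform it.

\subsection{The classical solution}

We use three facts from \cite{rt}. Equation and section numbers refer to the arXiv version.

\emph{(RT1)} (Main result.) There are constants $\mu=\mu_0=0.1683\ldots$ and $K=1.7227262011139\ldots$, and real analytic functions $\phi\not\equiv0$, $\zeta$, $Q$ on $|\xi|<41/40$. The functions are even in $\xi$, satisfy $\mu+Q\xi^2>0$, and go into $-\phi$, $\zeta+K$, $Q$ under $\tau\to\tau+2\pi$. The field $\phi$ and the metric with
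\begin{equation}
W=e^{2\mu\tau-2\zeta},\qquad r=\frac{e^{-\zeta}\xi}{\mu+Q\xi^2}\label{rtform}
\end{equation}
solve ${\rm Ric}=2\,d\phi\otimes d\phi$ and $\Box\phi=0$.

\emph{(RT2)} (Eqs.~(8)--(11).) To any field and metric of the form (\ref{rtform}) one associates four functions $\omega=(\omega_1,\dots,\omega_4)$. They are built from $\mu$, $Q$ and the first derivatives of $Q,\zeta,\phi$, without explicit dependence on $\tau$. Conversely, $(\mu,\omega)$ determines $Q$, $D^\pm\zeta$ and $D^\pm\phi$ linearly. The field equations imply a system $\Omega^+(\mu,\omega)=0$ of five equations. Four of them have the form
\begin{equation}
\xi(D^++\mu)\omega+\mu\,\mathcal L(\omega,P\omega)+\xi\,\mathcal Q(\omega,P\omega)=0,\label{rteq}
\end{equation}
where $\mathcal L$ is linear and $\mathcal Q$ is quadratic, both with constant coefficients.

\emph{(RT3)} (Secs.~3--5, summarized in Secs.~1.1--1.3.) Let $X_*=X_{65/64,\,5/4}$. The solution in (RT1) has $\omega_0\in X_*^4$. It is obtained by imposing one real gauge condition, which removes the translations of $\tau$, and rewriting a fixed linear projection of $\Omega^+=0$ as a fixed point problem for $(\mu,\omega)$. The computer-assisted estimates show that the fixed point map is a contraction.

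The derivative of a contraction has no nonzero fixed vector. So (RT3) has the following consequence.
\begin{quote}
(N) The real solutions $(\delta\mu,\delta\omega)\in\mathbb R\times(X^1_*)^4$ of the linearization of $\Omega^+=0$ at $(\mu_0,\omega_0)$, with the same parity and half-period symmetry as $\omega_0$, form a space of dimension at most one.
\end{quote}

Let $\nu_0=K/2\pi$. Our variables require $r_\pm>0$, which we now verify.

\begin{lemma}\label{lem:back}
For $\rho$ close to $1$, the solution in (RT1) defines a solution $z_0(\tau)\in\mathcal Z$ of (\ref{flow}) with $(\mu,\nu,\epsilon)=(\mu_0,\nu_0,0)$. It satisfies $z_0(\tau+2\pi)=\Sigma z_0(\tau)$, and $\lambda_\pm>0$ on $|\xi|\le1$.
\end{lemma}

\begin{proof}
At the center $D^\pm r=e^{-\zeta}>0$. Take a point with $0<\xi\le1$ and the ingoing ray through it. On this ray $(1-\xi)e^{-\mu\tau}$ is constant, and $\partial_-$ points to the past.

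By (\ref{einstein}), $rr_+$ strictly decreases towards the future along the ray. If $\xi<1$, the ray reaches the center, where $rr_+=0$. If $\xi=1$, then $rr_+=O(e^{(\mu_0-2\nu_0)\tau})$ tends to zero, because $2\nu_0>0.54>\mu_0$. In both cases $r_+>0$ at the given point.

Suppose that $r_-\le0$ there. By the second equation in (\ref{einstein}), $r_-\le0$ on the whole past part of the ray, so $r$ is bounded on it. But in the past $\xi\to1$ and $\tau\to-\infty$, so $r=e^{-\nu_0\tau}R\to\infty$. Hence $r_->0$.

Reflection gives $r_\pm>0$ for $-1\le\xi<0$. Thus $\lambda$, $JR$ and $JY$, with $y=rr_+r_-/W$, are positive on $|\xi|\le1$. They are analytic and periodic in $\tau$. Together with their reciprocals and $q$, they therefore extend analytically to a fixed complex neighborhood of $\mathbb R\times[-1,1]$, and so lie in $Z^1_\rho$ for $\rho$ close to $1$. Equations (\ref{flow}) follow from (\ref{einstein}) and the wave equation.
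\end{proof}

We fix such a $\rho$. We also fix $\xi_0>1$ inside the ellipse of analyticity, so close to $1$ that
\begin{equation}
\lambda_\pm>0,\qquad Y/R>0,\qquad (1+\xi)\lambda_-+(1-\xi)\lambda_+>0\qquad(|\xi|\le\xi_0)\label{pos}
\end{equation}
along $z_0(\tau)$. The last inequality says that $L\xi>0$. All three persist for nearby solutions, to which Lemma~\ref{lem:polar} therefore applies.

\subsection{Nondegeneracy}

Solutions with $z(\tau+2\pi)=\Sigma z(\tau)$ correspond to zeros of the analytic map
\begin{equation}
\mathcal G(z,\mu,\nu;\epsilon)=\Sigma S_{2\pi}(z;\mu,\nu,\epsilon)-z .
\end{equation}
Write $z_0=z_0(0)=(\lambda_0,q_0,b_0)$. Let $\mathcal D:\mathcal Z\times\mathbb R^2\to\mathcal Z$ be the derivative of $\mathcal G$ with respect to $(z,\mu,\nu)$ at $(z_0,\mu_0,\nu_0;0)$.

\begin{lemma}\label{lem:nondeg}
The operator $\mathcal D$ is onto. Its kernel has $\delta\mu=\delta\nu=0$ and is spanned by the independent vectors $\partial_\tau z_0(0)$ and $(\lambda_0,0,0)$.
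\end{lemma}

\begin{proof}
The derivative in $z$ is a compact operator minus the identity, so $\mathcal D$ is Fredholm of index two. The two vectors lie in the kernel because they generate symmetries. If they were dependent, uniqueness for the linearized flow would give $\partial_\tau\phi\equiv0$. This is impossible, since $\phi$ is antiperiodic and nonzero. It remains to show that $\dim\ker\mathcal D\le2$.

\emph{Step 1: passing to the variables of \cite{rt}.} Take $(\delta z,\delta\mu,\delta\nu)\in\ker\mathcal D$. Consider the solutions of (\ref{flow}) with $\epsilon=0$, data $z_0+s\,\delta z$, and parameters $\mu_0+s\,\delta\mu$ and $\nu_0+s\,\delta\nu$. On any bounded interval of $\tau>0$ they exist for small $s$, and they solve (\ref{einstein}). They have the form (\ref{rtform}) with
\[
e^{2(\zeta-\nu\tau)}=\frac{Y}{R\lambda_+\lambda_-},\qquad \mu+Q\xi^2=\frac{e^{\nu\tau-\zeta}}{JR}.
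\]
The last expression is even and equals $\mu$ at $\xi=0$, so $Q$ is analytic. By (RT2) these solutions satisfy $\Omega^+=0$.

Differentiating at $s=0$ gives a solution $(\delta\mu,\delta\omega)$ of the linearization of $\Omega^+=0$. Since we started in $\ker\mathcal D$, we have $\delta z(\tau+2\pi)=\Sigma\,\delta z(\tau)$. Hence $\delta\omega$ has the symmetries of $\omega_0$ and extends periodically to all $\tau$. It is analytic near $\mathbb R\times[-1,1]$. It therefore lies in $(X^1)^4$ for some $X=X_{\sigma,\rho'}$ with $1<\sigma<65/64$ and $1<\rho'<5/4$.

\emph{Step 2: $\delta\omega$ lies in $(X^1_*)^4$.} Applying $J$ to (\ref{rteq}) gives
\[
(D^++\mu)\omega+\mu J\mathcal L+\mathcal Q=0 .
\]
By (\ref{iso}), used in both $X_*$ and $X$, this shows that $\omega_0\in(X_*^1)^4$. The linearized equation is
\[
\mathcal T\,\delta\omega=v,\qquad
v=-\delta\mu\,\big[(A+1)\omega_0+J\mathcal L(\omega_0,P\omega_0)\big]\in X_*^4 .
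\]
Here $\mathcal T$ is $D^++\mu_0$ plus an operator that is bounded on both $X^4$ and $X_*^4$. By (\ref{iso}) and the compact embeddings, $\mathcal T:(X^1)^4\to X^4$ is Fredholm of index zero. So is its restriction $\mathcal T_*:(X_*^1)^4\to X_*^4$.

Since $X_*$ is dense in $X$, the natural map ${\rm coker}\,\mathcal T_*\to{\rm coker}\,\mathcal T$ is onto. Thus
\[
\dim\ker\mathcal T_*=\dim{\rm coker}\,\mathcal T_*\ge\dim{\rm coker}\,\mathcal T=\dim\ker\mathcal T\ge\dim\ker\mathcal T_* .
\]
All these numbers are equal. So the kernels coincide and the map of cokernels is injective. As $v\in X_*^4$ is in the range of $\mathcal T$, it is in the range of $\mathcal T_*$, and all its preimages lie in $(X_*^1)^4$.

\emph{Step 3: counting.} By (N), the linear map $(\delta z,\delta\mu,\delta\nu)\mapsto(\delta\mu,\delta\omega)$ on $\ker\mathcal D$ has rank at most one. Suppose that $\delta\mu=0$ and $\delta\omega=0$. By (RT2), $\delta Q=0$, and $\delta\phi$ and $\delta\zeta$ are constants. Antiperiodicity gives $\delta\phi=0$. Since $\delta\zeta$ increases by $2\pi\delta\nu$ under $\tau\to\tau+2\pi$, we get $\delta\nu=0$. Then $\delta r=-\delta\zeta\,r$, so $\delta z$ is a multiple of $(\lambda_0,0,0)$. Hence $\dim\ker\mathcal D\le2$.
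\end{proof}

\subsection{The polymerized solution}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\mathcal Z'$ be a closed complement in $\mathcal Z$ of the two vectors of Lemma~\ref{lem:nondeg}. Then $\mathcal D:\mathcal Z'\times\mathbb R^2\to\mathcal Z$ is an isomorphism. By the analytic implicit function theorem, for small $\epsilon$ the map $\mathcal G$ has a locally unique zero $(z_k,\mu_k,\nu_k)$ with $z_k\in z_0+\mathcal Z'$. This zero is analytic in $\epsilon=k^2/4\pi$. Setting $\Delta(k)=4\pi\nu_k$ gives property 4.

Now take any zero $z$ near the classical one. Replacing it by $\Sigma S_{2\pi+s}(z)$ and rescaling $\lambda$ produces a two-parameter family of zeros. By Lemma~\ref{lem:nondeg} and continuity, this family crosses $z_0+\mathcal Z'$ transversally at a nearby point, which must be $z_k$. This proves property 5.

The orbit $z_k(\tau)$ extends periodically to all $\tau$ and is analytic. For small $k$ it satisfies (\ref{pos}), $\epsilon\phi^2<1$ and $\phi\not\equiv0$. By periodicity $L\tau/L\xi$ is bounded, so the integral curves of $L$ through the center sweep out the whole strip $|\xi|\le\xi_0$. Lemma~\ref{lem:polar} then gives a solution of (\ref{p1})--(\ref{p4}) with property 1.

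Along the center, $\partial_\tau t=e^{-\nu_k\tau}\lambda(\tau,0)/c$. We may therefore normalize $t\to0$ as $\tau\to\infty$, and $t$ ranges over $(-\infty,0)$. The shift $\tau\to\tau+2\pi$ reverses $\phi$ and multiplies $r$ and $y$ by $e^{-\Delta/2}$. It thus preserves $w$ and multiplies $t$ by $e^{-\Delta/2}$. The function $m$ is not identically zero, by (\ref{p1}). The sectional curvature $2m/r^3$ of the planes tangent to the symmetry spheres is multiplied by $e^{\Delta}$ at each shift. This proves property 2.

Finally, $2\partial_\tau=(1-\xi)D^+-(1+\xi)D^-$. Along a curve of constant $\xi$ this gives
\[
-\frac{dr}{dt}=cn\,\frac{(\xi+1)\lambda_-+(\xi-1)\lambda_+}{(\xi+1)\lambda_--(\xi-1)\lambda_+}.
\]
So $\xi=1$ is the ingoing sound ray that ends at $(0,0)$. On the boundary $\xi=\xi_0$ the fraction exceeds $1$ by an amount that is uniform for small $k$, while $c\to1$ uniformly as $k\to0$. Hence $-dr/dt>n\geq w$ there, which is property 3.
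\end{proof}

The data on the slice $t=-1$ can be continued beyond $r_b$ to smooth data of compact support with $|k\varphi|<\pi/2$. Equation (\ref{p1}) is linear in $y$, and its solution is positive for $r>0$. The continued data are therefore asymptotically flat and have no horizon. By property 3 the continuation does not affect the region of the theorem. Thus this polymerization does not prevent smooth data from developing infinite curvature.

\section{Results for universality and scaling}

Let $M_k$ be the derivative of $z\mapsto\Sigma S_{2\pi}(z;\mu_k,\nu_k,\epsilon)$ at $z_k$, for $V=0$. It propagates linear perturbations through one half-period. It is compact, so its nonzero spectrum consists of isolated eigenvalues of finite multiplicity.

Let $d$ be the number of eigenvalues of the classical operator $M_0$ with modulus at least one, counted with algebraic multiplicity. This number is finite, and it includes the modes generated by symmetries. Fix $\theta<1$ larger than $e^{-\Delta(0)}$ and larger than the moduli of all the other eigenvalues of $M_0$.

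\begin{theorem}\label{thm:stable}
After decreasing $k_0$ if necessary, the following hold for $|k|<k_0$.
\begin{enumerate}
\item The operator $M_k$ has exactly $d$ eigenvalues of modulus greater than $\theta$. Each simple nonzero eigenvalue of $M_0$ continues, near $k=0$, to an eigenvalue of $M_k$ that is analytic in $k^2$. It stays real if it is real at $k=0$.
\item Let $V$ be any potential as in Sec.~II, and let $\ell>0$ be small enough. (For $V=0$, any $\ell$ will do.) There is a nonempty $C^1$ submanifold of $\mathcal Z$ of codimension $d$ whose points evolve under (\ref{flow}) for all $\tau\ge0$, with
\[
\|z(\tau)-z_k(\tau)\|\le C\,\theta^{\tau/2\pi}.
\]
The corresponding solutions of (\ref{p1})--(\ref{p4}) reach $\tau=\infty$ at a finite central proper time, which we call $t=0$. As $j\to\infty$ they satisfy
\begin{equation}
\big((-1)^j\phi,a,\alpha\big)\big(\ell e^{-j\Delta(k)/2}t,\ \ell e^{-j\Delta(k)/2}r\big)=(\phi_k,a_k,\alpha_k)(t,r)+O(\theta^j),\label{conv}
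\end{equation}
uniformly on compact subsets of $\{t<0,\ 0\le r<r_b(t)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $M_k$ is the derivative of an analytic map along an analytic curve, so it is analytic in $\epsilon$ in operator norm. The circle of radius $\theta$ does not meet the spectrum of $M_0$. For small $k$ it does not meet that of $M_k$ either. The spectral projection for its exterior depends analytically on $\epsilon$, and so has constant rank $d$. The same argument applies to a small circle around a simple eigenvalue (\cite{kato}, Ch.~VII, \S1). Since $M_k$ is real, a simple real eigenvalue stays real. This proves the first part.

For the second part consider the map
\[
\mathcal R(z,h)=\big(\Sigma z(2\pi),\,e^{-\Delta(k)}h\big),
\]
where $z(\tau)$ solves (\ref{flow}) with data $(z,h)$ and parameters $\mu_k,\nu_k,\epsilon$. The potential appears in (\ref{flow}) only multiplied by $h$. So $(z_k,0)$ is a fixed point for every $V$, and $\mathcal R$ is analytic near it. Its derivative is block triangular, with diagonal blocks $M_k$ and $e^{-\Delta(k)}<\theta$. The spectral subspace for the exterior of the circle of radius $\theta$ therefore has dimension $d$ and lies in $\{h=0\}$. It follows that $h$ does not vanish identically on the complementary spectral subspace $\mathcal E$.

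We now use the strong stable manifold theorem (\cite{hps}, \S5). It applies to a $C^1$ map of a Banach space, not necessarily invertible, whose derivative at a fixed point has no spectrum on a circle of radius $\theta<1$. It gives a local $C^1$ manifold, tangent to the interior spectral subspace $\mathcal E$, whose points approach the fixed point as $O(\theta^j)$ under iteration. Since $dh\ne0$ on $\mathcal E$, this manifold meets $\{h=\ell^2\}$ transversally for small $\ell$. The intersection has codimension $d$ in $\mathcal Z$. The estimate for $\tau$ between multiples of $2\pi$ follows from the Lipschitz dependence of $S_\tau$ on the data for $0\le\tau\le2\pi$.

Lemma~\ref{lem:polar} applies to these solutions. The central proper time is
\[
t=-\ell\int_\tau^\infty e^{-\nu_ks}\,\frac{\lambda(s,0)}{c}\,ds .
\]
The slices of constant $t$, and the function $w$ on them, solve ordinary differential equations over the bounded interval $0\le\xi\le\xi_0$. After the shift $\tau\to\tau+2\pi j$, the coefficients of these equations differ from those for $z_k$ by $O(\theta^j)$. Gronwall's inequality gives (\ref{conv}).
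\end{proof}

All these solutions thus echo with exactly the period $\Delta(k)$, whatever the potential. That a potential should be irrelevant was expected from formal expansions in the classical theory \cite{review}, and from the simulations of \cite{xinzhang} in the polymerized one.

The connection with the mass law (\ref{scaling}) needs two inputs that, to our knowledge, have not been proved even for $k=0$. The first is the numerical finding \cite{gundlach} that the classical solution has a single physical growing mode. In our setting this is a simple real eigenvalue $\Lambda>1$ of $M_0$. The second is the usual scaling argument \cite{kha,gundlach}. A perturbation of size $|p-p^*|$ becomes large after about $-\ln|p-p^*|/\ln\Lambda$ half-periods, each of which shrinks lengths by $e^{-\Delta/2}$, and the length reached at that stage sets the mass. Granting these two inputs, the exponent and the period of the wiggles are
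\begin{equation}
\gamma(k)=\frac{\Delta(k)}{2\ln\Lambda(k)},\qquad \varpi(k)=\ln\Lambda(k).
\end{equation}
By Theorems~\ref{thm:exist} and \ref{thm:stable}, both expressions are then analytic in $k^2$ and differ from their classical values by $O(k^2)$.

One mode deserves mention. The classical symmetry $\phi\to\phi+\mbox{const}$ gives $M_0$ the eigenvalue $-1$. Polymerization breaks this symmetry, so the eigenvalue may leave the unit circle. If it is simple it moves by $O(k^2)$, and at least of order $k^{-2}$ echoes would be needed to see the effect. We have not determined in which direction it moves. Theorem~\ref{thm:stable} holds in either case.

\section{Shocks}

The solutions found so far stay analytic until the echoes accumulate. We now show that this is not true of all smooth data. The argument adapts to the self-gravitating case the method of Glassey, Hunter and Zheng \cite{ghz} for the variational wave equation, whose radial version in flat space is treated in \cite{huwang}. Here $k$ need not be small.

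\begin{theorem}\label{thm:shock}
Let $V=0$ and $k\ne0$. Fix $T>0$, $\bar a\ge1$, and $\bar\phi\ne0$ with $\epsilon\bar\phi^2<1$. There is a constant $C$ with the following property. Suppose that regular data at $t=0$ satisfy, at some $r_0>0$,
\[
\phi=\bar\phi,\qquad a\le\bar a,\qquad -{\rm sgn}(\bar\phi)\,r_0(\Phi+\Pi)\ge C .
\]
Then there is no $C^2$ solution with these data on $0\le t\le Tr_0$, $0\le r\le r_0$.
\end{theorem}

\begin{proof}
Suppose that there is one. By symmetry we may take $\bar\phi<0$, so that $\bar f=f(\bar\phi)>0$. Equations (\ref{p1}) and (\ref{p2}) give $a\ge1$ and $n\ge1$.

Let $\mathcal S=\Pi^2+\Phi^2$ and $\mathcal F=2r^2nw\Pi\Phi$. The field equations imply
\[
nr^2\dot{\mathcal S}=\mathcal F',\qquad \Big(\frac{y}{nr}\Big)'=-r\mathcal S\,\frac{y}{nr}.
\]
Hence $u=\dot y+y\mathcal F/(nr)$ satisfies $u'=-r\mathcal Su$. It vanishes at the center, so $\dot y=-2wry\Pi\Phi$.

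Follow the ingoing sound ray from $(0,r_0)$, with parameter $s=\ln(r_0/r)$. Put $U_\pm=r(\Phi\pm\Pi)$. Since $d/ds=-r(\partial_r-w^{-1}\partial_t)$, we find
\begin{gather}
\frac{d\phi}{ds}=-U_-,\qquad \frac{d\ln a^2}{ds}=a^2-1-U_-^2,\label{ray}\\
\frac{dU_+}{ds}=U_-+(a^2-1)U_++\frac f4\,(U_+^2-U_-^2).\label{riccati}
\end{gather}
From (\ref{ray}), $d(a^{-2})/ds\ge-1$. For $s\le1/(2\bar a^2)$ we therefore have $a^2\le2\bar a^2$, and then
\[
\int_0^sU_-^2\le C_0:=1+\ln\bar a^2,\qquad |\phi-\bar\phi|\le\sqrt{C_0s}.
\]

Choose $s_1\le1/(2\bar a^2)$ so small that, for $s\le s_1$, the last bound forces $\bar f/2\le f\le2\bar f$ and $c\ge c(\bar\phi)/2$. Require also $2s_1/c(\bar\phi)<T$. Since $dt/ds=r/w\le2r_0/c(\bar\phi)$, the ray stays in the domain of the solution up to $s=s_1$.

Put $C_1=\sqrt{C_0}+\bar fC_0/2$ and take $C>C_1+8/(\bar fs_1)$. As long as $U_+>0$, Eq.~(\ref{riccati}) gives
\[
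U_+(s)\ge C-C_1+\frac{\bar f}{8}\int_0^sU_+^2 .
\]
So $U_+$ stays positive and becomes infinite no later than $s=8/[\bar f(C-C_1)]<s_1$. This is a contradiction.
\end{proof}

The hypothesis can be met by adding a narrow spike of fixed height to $\Pi$ in any regular data with $\phi\not\equiv0$. As the width goes to zero, so do the changes in $a$ and in the total mass. Data of arbitrarily small mass and arbitrarily small $2m/r$ can therefore lose regularity. For $k=0$ the term of (\ref{riccati}) responsible for this is absent.

\section{Conclusions}

We have proved that, for small polymerization parameter, the semi-classical equations of \cite{prl,bglp} have an exact discretely self-similar solution. It is an analytic deformation of Choptuik's solution, and its period differs from the classical one by $O(k^2)$. It attracts a manifold of analytic data of finite codimension, also when the field has a potential. These evolutions form no shocks in the past cone of the singularity, although other data do lose regularity. Theorems~\ref{thm:exist} and \ref{thm:stable} use only that $c$ is analytic, even in $\phi$, and equal to one at $\epsilon=0$. They therefore extend to other choices of polymerization function with these properties.

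The results have limits. The proof gives no value for $k_0$, so we cannot say that it reaches the value $k=1$ used in the simulations, and it does not give the coefficient of $k^2$ in $\Delta(k)$. We have not shown that there is only one physical growing mode, nor that the solution separates dispersion from black hole formation. Our statements about the mass exponent and the wiggles are conditional for that reason. The codimension $d$ and the fate of the eigenvalue $-1$ are now questions about an analytic family of compact operators, and validated numerics could settle them. Finally, all of this concerns the polymerized model, whose derivation from full loop quantum gravity remains open.

\end{document}
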